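\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{pr}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cW}{\mathcal W}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}

\begin{document}

\title{The Heun-Askey-Wilson algebra and the converse of the algebraic Heun construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The algebraic Heun operator built from the Askey-Wilson generators is known to satisfy the Heun-Askey-Wilson (HAW) relations. Two converses are proved for $q$ not a root of unity. Every homomorphism with noncommutative image from a HAW algebra to a regular Askey-Wilson algebra with fixed Casimir element is given by an algebraic Heun operator. Every irreducible representation of a nondegenerate HAW algebra, of finite or infinite dimension, is the restriction of such an operator to an invariant subspace. The kernel and the image of the homomorphisms are determined, and a proper image is never a subalgebra of fixed points. This answers a question of Baseilhac, Tsujimoto, Vinet and Zhedanov. The finite dimensional irreducible representations are all found: they are truncations of the Heun operator of Askey-Wilson type.
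\end{abstract}

\maketitle

\section{Introduction}

This paper shows that the relations of the Heun-Askey-Wilson (HAW) algebra characterize the algebraic Heun operator. Starting from two elements $X,W$ that obey these relations, we recover an element $Y$ such that $X,Y$ obey the Askey-Wilson (AW) relations and
\begin{equation}\label{AHO}
W=\tau_1XY+\tau_2YX+\tau_3X+\tau_4Y+\tau_0 .
\end{equation}

Gr\"unbaum, Vinet and Zhedanov \cite{GVZ} attached the combination \eqref{AHO} to an arbitrary bispectral pair and named it the algebraic Heun operator. The case of the AW algebra \cite{Zh} was treated by Baseilhac, Tsujimoto, Vinet and Zhedanov \cite{BTVZ}. They identified \eqref{AHO} with the second order $q$-difference operator that raises the degree of polynomials in $z+z^{-1}$ by one. They also defined the HAW algebra and proved that \eqref{AHO} gives a homomorphism from it to the AW algebra. Since then the operator has been studied by the Bethe ansatz \cite{BP}, related to degenerate Sklyanin algebras \cite{GTVZ} and extended to rational functions \cite{TVZ}. A converse of a different kind had been found earlier by Nomura and Terwilliger \cite{NT}: a matrix that is tridiagonal in both eigenbases of a Leonard pair $X,Y$ has the form \eqref{AHO}. In that result $Y$ is given in advance.

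The homomorphism of \cite{BTVZ} leaves several questions open. Its kernel is not determined there, nor is it said which HAW algebras possess such a map, whether other maps exist, or which representations it accounts for. The authors also ask whether its image consists of the fixed points of some automorphisms of the AW algebra. We answer these questions. Every nondegenerate HAW algebra that is not already an AW algebra is realized by \eqref{AHO}, for every value of its central element, and fixing this value is the only additional relation (Proposition~\ref{exist}). Up to a change of AW generators there are no other homomorphisms with noncommutative image (Proposition~\ref{rigid}). No automorphism other than the identity fixes the image pointwise (Proposition~\ref{fixed}). Finally, all irreducible representations come from \eqref{AHO} (Proposition~\ref{irreps}), and those of finite dimension can be listed (Proposition~\ref{finite}). The ``generic scalars'' of \cite{BTVZ} are replaced by the explicit inequalities \eqref{nondeg}. Roots of the polynomials involved may coincide or differ by powers of $q$, and $X$ need not be diagonalizable.

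Some of our tools extend known ones. The faithfulness of the difference realization is due to Koornwinder \cite{Ko} for the AW algebra. Boddington \cite{Bo} proved an additive analog for deformations of Kleinian singularities of type $D$, and Section 2 follows the same pattern. The changes of AW generators are those of Terwilliger's modular group action \cite{Te}. The basis they produce corresponds to the basis of curves in the skein algebra of the four-holed sphere \cite{BuP}, and its use with Newton polygons is in the spirit of March\'e and Simon \cite{MS}. The modules $M(\mu,Q)$ of Section 4 are modeled on the Verma modules with which Huang \cite{Hu} classified the finite dimensional irreducible AW modules.

In Section 2 each nondegenerate HAW algebra is realized by $q$-difference operators, which gives a basis and the center. Section 3 classifies the homomorphisms to the AW algebra and describes their images. Section 4 deals with irreducible representations, and Section 5 concludes. The appendix shows that the inequalities \eqref{nondeg} cannot simply be omitted.\vspace{2mm}

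{\bf Notations:} Algebras are over $\C$, and $q\neq0$ is not a root of unity. We put $[A,B]_q=qAB-q^{-1}BA$, $\{A,B\}=AB+BA$ and
\[
\kappa=q+q^{-1},\quad \eps=q-q^{-1},\quad \delta=\eps\kappa,\quad \rho=\eps^2,\quad \beta=\rho+2,\quad x(z)=z+z^{-1},\quad s(z)=z-z^{-1}.
\]
The letter $x$ alone means $x(z)$. The width of a nonzero Laurent polynomial is the difference between its highest and lowest exponents.

\section{The Heun-Askey-Wilson algebra and its difference realization}

In this section the structure constants and the value of the central element are collected in one polynomial $\Pi$. Factoring $\Pi$ produces a faithful realization by $q$-difference operators.

\begin{definition}[\cite{BTVZ}]
The HAW algebra has generators $X,W$ and relations
\begin{align*}
X^2W-\beta XWX+WX^2&=e_1X^3+b_1X^2+b_2\{X,W\}+b_3X+b_4W+b_5,\\
W^2X-\beta WXW+XW^2&=e_2X^3+(\rho+3)e_1XWX+e_4X^2+(b_1+e_1b_2)\{X,W\}\\
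&\qquad+b_2W^2+(b_3+e_1b_4)W+b_6X+b_7 .
\end{align*}
The AW algebra is the case $e_1=e_2=e_4=0$. For it we write $Y$ and $a_i$ in place of $W$ and $b_i$.
\end{definition}

We call a HAW algebra \emph{nondegenerate}, respectively an AW algebra \emph{regular}, if
\begin{equation}\label{nondeg}
\rho b_4\neq b_2^2,\qquad\text{respectively}\qquad \rho a_4\ne a_2^2\ \text{ and }\ \rho a_6\neq a_1^2 .
\end{equation}

\subsection{Canonical form}
By \cite[Section 2.3]{BTVZ}, one reaches $e_1=b_1=b_2=0$ by adding a constant to $X$ and an affine function of $X$ to $W$. This replaces $b_4$ by $b_4-b_2^2/\rho$. In the nondegenerate case a rescaling of $X$ then gives
\begin{align}
X^2W-\beta XWX+WX^2&=\rho\,(-\kappa^2W+u_1X+\kappa u_0),\label{R1}\\
W^2X-\beta WXW+XW^2&=\rho\,(u_1W-\kappa g(X)),\label{R2}
\end{align}
with scalars $u_0,u_1$ and a polynomial $g$ of degree at most three. These substitutions preserve the property of having the form \eqref{AHO} for some AW pair $X,Y$. If $\deg g\le1$, the relations are AW relations.

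Let $H$ be the algebra defined by \eqref{R1}--\eqref{R2}. In this section $g$ may have any degree. We extend $u_k$ to $k\in\Z$ with period two, and denote by $F_n$ the span of the words with at most $n$ letters $W$.

\begin{lemma}
There are elements $W_k\in F_1$, $k\in\Z$, such that $W_0=W$ and
\begin{equation}\label{rec}
XW_k=q^{-1}W_{k+1}+qW_{k-1}-u_{k+1},\qquad W_kX=qW_{k+1}+q^{-1}W_{k-1}-u_{k+1}.
\end{equation}
\end{lemma}

\begin{proof}
The maps $E_+=[\,\cdot\,,X]_q$ and $E_-=[X,\,\cdot\,]_q$ commute, and \eqref{rec} amounts to $E_\pm W_k=\delta W_{k\pm1}-\eps u_{k+1}$. Take the upper sign for $k\ge0$ and the lower sign for $k\le0$ as a definition. Relation \eqref{R1} is the case $k=0$ of
\[
E_+E_-W_k=\delta^2W_k-\rho u_{k+1}X-\rho\kappa u_k .
\]
Suppose this holds for some $k\geq0$. Applying $E_-$ to the definition of $W_{k+1}$ gives $E_-W_{k+1}=\delta W_k-\eps u_k$. Applying $E_+$ to the result gives the displayed identity for $k+1$. Negative $k$ are treated in the same way.
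\end{proof}

For a Laurent polynomial $\vphi=\sum c_ky^k$ put $W[\vphi]=\sum c_kW_k$. Modulo constants,
\begin{equation}\label{bimod}
X\,W[\vphi]\equiv W[x(y/q)\vphi],\qquad W[\vphi]\,X\equiv W[x(qy)\vphi].
\end{equation}
Both $1,y$ and $1,y^{-1}$ are bases of $\C[y^{\pm1}]$ over $\C[x(qy)]$. Hence, for either sign,
\begin{equation}\label{F1}
F_1=\C[X]+\{W[\vphi]\}=\C[X]+W\,\C[X]+W_{\pm1}\C[X].
\end{equation}
Given \eqref{rec}, relation \eqref{R2} is equivalent to each of
\begin{equation}\label{qcom}
[W_1,W]_q=\eps g(X),\qquad [W,W_{-1}]_q=\eps g(X).
\end{equation}

To a polynomial $R$ we associate two polynomials in $x$:
\[
DR=\frac{R(x(qz))-R(x(z/q))}{\eps\,s(z)},\qquad JR=\frac{zR(x(qz))-z^{-1}R(x(z/q))}{s(z)} .
\]
The map $D$ lowers the degree of a nonconstant polynomial by exactly one. The map $J$ preserves degrees, and $J1=1$. Let $R_0$ be defined by $DR_0=g$ and $R_0(0)=0$, and set
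\begin{equation}\label{Om}
\Omega=W_1W_{-1}-q^{-2}W^2+q^{-1}u_0W-(JR_0)(X).
\end{equation}
For $\omega\in\C$ let $H_\omega$ be the quotient of $H$ by the relation $\Omega=\omega$, and put
\begin{equation}\label{Pi}
\Pi(t)=(t^2-4)R(t)+u_0u_1t+u_0^2+u_1^2,\qquad R=R_0+\omega .
\end{equation}
Thus $\Pi(\pm2)=(u_0\pm u_1)^2$, and $\deg\Pi=\deg g+3$ if $g\ne0$.

\subsection{The difference realization}
\begin{definition}
A symbol of $H_\omega$ is a Laurent polynomial $Q$ such that
\[
Q(y)Q(1/y)=\Pi(x(y)),\qquad Q(\pm1)=u_0\pm u_1 .
\]
\end{definition}

Each Laurent polynomial is a symbol for exactly one choice of $u_0,u_1,g,\omega$. Conversely, if $g\neq0$, then $H_\omega$ has a symbol whose exponents lie in any prescribed integer interval of length $\deg\Pi$. To see this, factor $\Pi$ to solve the first equation in the form $Q=cy^m\prod_i(1-\nu_iy)$ with $\nu_i\ne0$. The second equation then holds up to signs. Call the replacement of one factor $1-\nu y$ by $y-\nu$ a \emph{flip}. A flip preserves $Q(y)Q(1/y)$, the extreme exponents and $Q(1)$, and it reverses the sign of $Q(-1)$. Together with $Q\to-Q$ it corrects both signs.

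Let $Tf(z)=f(q^2z)$. Let $\cD$ be the algebra of finite sums $\sum c_n(z)T^n$ with rational coefficients such that $c_{-n}(z)=c_n(1/z)$. It has no zero divisors. The largest $n$ with $c_n\neq0$ is the \emph{length} of the operator, and this $c_n$ is its \emph{top coefficient}. Put
\begin{equation}\label{WQ}
\cW_Q=a_Q(z)T+a_Q(1/z)T^{-1}+d_0(z),\qquad a_Q(z)=\frac{Q(qz)}{s(z)s(qz)},\qquad d_k(z)=-\frac{u_{k+1}x+\kappa u_k}{x^2-\kappa^2}.
\end{equation}
This operator depends linearly on $Q$, and it preserves $\C[x]$. Indeed, the simple poles at $z=\pm1$ cancel by the symmetry $z\to1/z$. At $z=\pm q^{-1}$ one has $x(q^2z)=x(z)$, and $a_Q$ and $d_0$ have opposite residues. The points $z=\pm q$ follow by symmetry.

When the exponents of $Q$ lie in $[-3,3]$, the operator $\cW_Q$ raises degrees by at most one. Up to the addition of an affine function of $x$, these are the Heun operators of Askey-Wilson type of \cite{BTVZ}.

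\begin{lemma}\label{real}
If $Q$ is a symbol of $H_\omega$, then $X\mapsto x$, $W\mapsto\cW_Q$ defines a homomorphism $H_\omega\to\cD$. It sends $W[\vphi]$ to $\cW_{\vphi Q}$.
\end{lemma}

\begin{proof}
Write $y=qz$, $a=a_Q$ and $\cW_k=\cW_{y^kQ}$. The coefficient of $T^0$ in $\cW_k$ is $d_k$. Since
\[
x(z)=q^{-1}y+qy^{-1},\qquad x(q^2z)=qy+q^{-1}y^{-1},\qquad xd_k=\kappa d_{k+1}-u_{k+1},
\]
the $\cW_k$ satisfy \eqref{rec}, which implies \eqref{R1}. It remains to compute
\[
K_1=[\cW_1,\cW_0]_q,\qquad K_2=\cW_1\cW_{-1}-q^{-2}\cW_0^2+q^{-1}u_0\cW_0 .
\]
The terms in $T^{\pm2}$ cancel in both. From $x^2-\kappa^2=s(y)s(y/q^2)$ one finds
\begin{align*}
\alpha_k&:=y^{-1}d_{k+1}(z)-q^{-2}d_k(z)=\frac{u_ky^{-1}+u_{k+1}}{q\,s(y)},\\
\alpha'_k&:=y\,d_{k+1}(q^2z)-q^{-2}d_k(q^2z)=-\frac{u_ky+u_{k+1}}{q\,s(y)} .
\end{align*}
The coefficients of $T$ in $K_1$ and $K_2$ are $qa(y\alpha_0+\alpha_1')$ and $a(\alpha_0+\alpha_0'+q^{-1}u_0)$, and both vanish. Hence $K_1$ and $K_2$ are functions. They preserve $\C[x]$, so they are polynomials in $x$.

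Up to terms that vanish as $z\to\infty$, we have $K_1=G(z)+G(1/z)$ and $K_2=zG(z)+z^{-1}G(1/z)$, where
\[
G(z)=s(q^2z)\,a(z)\,a(q^{-2}z^{-1})=\frac{\Pi(x(qz))}{s(z)\,(x(qz)^2-4)} .
\]
By \eqref{Pi}, $G$ can be replaced by $R(x(qz))/s(z)$ with the same accuracy. Therefore $K_1=\eps DR=\eps g$ and $K_2=JR=JR_0+\omega$.
\end{proof}

\subsection{Central element and basis}
Let $\cA_Q\subset\cD$ be generated by $x$ and $\cW_Q$, and put $a_Q^{(n)}(z)=\prod_{k=0}^{n-1}a_Q(q^{2k}z)$.

\begin{pr}\label{basis}
Let $g\neq0$, and let $Q$ be any symbol of $H_\omega$.

(i) The map $H_\omega\to\cA_Q$ is an isomorphism. It identifies the image of $F_n$ with the elements of length at most $n$. For $n\ge1$ their coefficients of $T^n$ range over $\C[z^{\pm1}]\,a_Q^{(n)}$.

(ii) $H_\omega$ is a free right $\C[X]$-module with basis $1$, $W^n$, $W^{n-1}W_1$ $(n\geq1)$.

(iii) The center of $H$ is the polynomial ring $\C[\Omega]$, and the elements in (ii) form a basis of $H$ as a right module over the polynomial ring $\C[X,\Omega]$.
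\end{pr}

\begin{proof}
We first show that $\Omega$ is central. By \eqref{rec} and \eqref{qcom}, the following hold modulo $F_1$:
\begin{align*}
q[X,W_1W_{-1}]&=(E_-W_1)W_{-1}-W_1(E_+W_{-1})\equiv\delta\,(WW_{-1}-W_1W),\\
[X,W^2]&=\eps\{W,W_{-1}-W_1\}\equiv q\delta\,(WW_{-1}-W_1W),\\
q^{-1}[W,W_1W_{-1}]&=W_1[W,W_{-1}]_q-[W_1,W]_qW_{-1}\equiv0 .
\end{align*}
So $[X,\Omega]$ and $[W,\Omega]$ lie in $F_1$. By \eqref{F1} and Lemma \ref{real}, $F_1$ maps injectively to $\cD$, where $\Omega$ becomes a scalar. Both commutators thus vanish.

By \eqref{F1}, $F_2=F_1+WF_1+W_1F_1$. The right $\C[X]$-module $W_1F_1$ is generated by $W_1$, $W_1W$ and $W_1W_{-1}$. Relations \eqref{qcom} and \eqref{Om} then give $F_2=F_1+WF_1+\Omega\,\C[X]$. By induction, the elements in (ii) span $H$ over $\C[X,\Omega]$, and in $H_\omega$
\begin{equation}\label{span}
F_n=\sum_{j<n}W^jF_1=F_{n-1}+\{W^{n-1}W[\vphi]\}\qquad(n\ge1).
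\end{equation}
The coefficient of $T^n$ in the image of $W^{n-1}W[\vphi]$ is $\vphi(q^{2n-1}z)\,a_Q^{(n)}(z)$. This proves (i) and (ii). The linear independence in (iii) follows because (ii) holds for every $\omega$.

An element of $\cA_Q$ that commutes with $x$ has length zero, so it is a polynomial in $x$. If it also commutes with $\cW_Q$, it is constant. A central element of $H$ is therefore a scalar in every $H_\omega$, and the basis shows that it lies in $\C[\Omega]$.
\end{proof}

\begin{remark}
The description of $F_2$ shows that a central element of degree two in $W$, such as the one considered in \cite{BTVZ}, is an affine function of $\Omega$.
\end{remark}

Part (i) and an induction on the length give a fact that will be used twice:
\begin{equation}\label{frac}
\text{for each } b\in\cD \text{ there is a polynomial } f\ne0 \text{ such that } f(x)\,b\in\cA_Q .
\end{equation}

\section{The homomorphisms to the Askey-Wilson algebra}

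In this section the homomorphisms are first constructed and then classified. The structure constants $b_6,b_7$ found in \cite{BTVZ} involve the Casimir element of the AW algebra, so this element has to be given a value. We call the quotient of a regular AW algebra by such a relation a \emph{reduced} AW algebra. The reduced AW algebras are the $H_\omega$ with $\deg g=1$. By Proposition \ref{basis}, they are also the $\cA_P$ with $P$ of width four.

\begin{pr}\label{exist}
Let $H$ be a nondegenerate HAW algebra with $g$ nonconstant, and let $\omega\in\C$. There is a homomorphism of the form \eqref{AHO} from $H$ to a reduced AW algebra whose kernel is generated by $\Omega-\omega$.
\end{pr}

\begin{proof}
Take a symbol $Q$ with exponents in $[-3,3]$. Its width is $4$, $5$ or $6$. Any four of its linear factors give a factorization
\begin{equation}\label{fact}
Q=\vphi P,\qquad \vphi=c_{1}y+c_0+c_{-1}y^{-1},
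\end{equation}
in which $P$ has extreme exponents $\pm2$. Put $X=x$ and $Y=\cW_P$. Then $\cW_Q=c_1Y_1+c_0Y+c_{-1}Y_{-1}$, which has the form \eqref{AHO} by \eqref{rec}. The kernel is given by Proposition \ref{basis}.
\end{proof}

The converse requires no hypothesis on the HAW algebra.

\begin{pr}\label{rigid}
Let $\Phi$ be a homomorphism with noncommutative image from a HAW algebra with arbitrary structure constants to a reduced AW algebra $A$. Then $A$ has generators $X,Y$ satisfying AW relations such that $\Phi$ sends the HAW generators to $X$ and to an element \eqref{AHO}. The HAW algebra is nondegenerate, $g$ is nonconstant, and $\ker\Phi$ is generated by $\Omega-\omega$ for some $\omega$. The map $\Phi$ is onto if and only if $\deg g=1$.
\end{pr}

The main task is to determine the image of the first generator. We do this with a basis of $A$ that treats all choices of AW generators alike.

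\subsection{A basis of the Askey-Wilson algebra}
Call a pair $(X,Y)$ in $A$ \emph{standard} if it identifies $A$ with some $H_\omega$ for which $g(X)=\kappa X-w$ with $w\in\C$. Such a pair exists, since $Y$ can be rescaled. We call $Y_1$ and $Y_{-1}$ the \emph{neighbors} of the pair. Two moves preserve standard pairs.

\begin{itemize}
\item The pair $(X,Y_k)$ is standard, with neighbors $Y_{k\pm1}$. Indeed, it corresponds to the symbol $y^kP$, which has the same $g$ as $P$.
\item The pair $(Y,X)$ is standard, with the same two neighbors as $(X,Y)$. Indeed, exchanging $X$ with $Y$ and $u_0$ with $w$ exchanges \eqref{R1} and \eqref{R2}. The two versions of $\Omega$ generate the same center, so each is an affine function of the other.
\end{itemize}

Fix a standard pair, and identify $A$ with $\cA_P$ for a symbol $P$ with extreme exponents $\pm2$. Then $a_P$ has finite nonzero limits at $0$ and $\infty$. Let $\deg$ denote the degree of a rational function at infinity. For $|\theta|<\pi/2$ and $0\ne b=\sum c_nT^n\in A$ put
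\[
\ell_\theta(i,n)=i\cos\theta+n\sin\theta,\qquad h_b(\theta)=\max_{c_n\ne0}\ell_\theta(\deg c_n,n).
\]
Call $\theta$ generic if $\tan\theta$ is irrational. The maximum is then attained at a single vector $m_b=(i,n)$, which selects a leading term $\operatorname{lt}(b)\in\C^\times z^iT^n$. Leading terms multiply, so that
\begin{equation}\label{lt}
m_{bc}=m_b+m_c,\qquad \operatorname{lt}(cb)=q^{2\det(m_b,m_c)}\operatorname{lt}(bc).
\end{equation}

\begin{lemma}\label{curves}
For each primitive vector $m\in\Z^2$, taken up to sign, there is a member $X_m$ of a standard pair with $h_{X_m}(\theta)=|\ell_\theta(m)|$. The elements $1$ and $X_m^k$ $(k\geq1)$ form a basis of $A$.
\end{lemma}

\begin{proof}
By \eqref{WQ}, we can take $X$, $Y$, $Y_{\pm1}$ for the vectors $(1,0)$, $(0,1)$, $(\pm1,1)$. Suppose that $\det(m,m')=\pm1$, that $(X_m,X_{m'})$ is standard, and that one of its neighbors is $X_{m-m'}$. Define $X_{m+m'}$ to be the other neighbor. By \eqref{Om}, the product of the two neighbors, in a suitable order, is a polynomial of degree two in $X_m$ plus a polynomial of degree two in $X_{m'}$. Hence
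\[
h_{X_{m+m'}}(\theta)=2\max(|\ell_\theta(m)|,|\ell_\theta(m')|)-|\ell_\theta(m-m')|=|\ell_\theta(m+m')|
\]
for generic $\theta$, and by continuity for all $\theta$. By the two moves, $(X_m,X_{m+m'})$ and $(X_{m'},X_{m+m'})$ are standard, with neighbors $X_{m'}$ and $X_m$ respectively. The construction thus continues along the Farey tessellation and reaches every primitive vector.

Let $km=(i,n)$ with $n>0$, and write $X_m^k=\sum c_jT^j$. Letting $\theta\to\pm\pi/2$, we see that this operator has length $n$ and that $\deg c_{\pm n}=\pm i$. By Proposition \ref{basis}, $c_n=\psi\,a_P^{(n)}$ with $\psi$ a Laurent polynomial. Since $c_{-n}(z)=c_n(1/z)$, the highest and the lowest exponent of $\psi$ both equal $i$. Every monomial $\psi$ occurs in this way, so the stated elements span $A$ by induction on the length. They are independent because their values $h(\theta)$ are distinct for generic $\theta$.
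\end{proof}

Let $S(b)\subset\Z^2$ consist of the vectors $\pm km$ such that $X_m^k$ occurs in $b$, with $0$ standing for the basis element $1$. The distinctness just used gives
\begin{equation}\label{supp}
h_b(\theta)=\max_{m\in S(b)}\ell_\theta(m).
\end{equation}
In particular $h_b\ge0$, and $h_b$ extends continuously to $[-\pi/2,\pi/2]$ with equal values at the two ends.

\subsection{The classification}
\begin{lemma}\label{line}
Let $X',W'\in A$ be noncommuting elements such that
\begin{equation}\label{first}
X'^2W'-\beta X'W'X'+W'X'^2=b_3X'+b_4W'+b_5 .
\end{equation}
Then $X'$ is a polynomial in a member of a standard pair.
\end{lemma}

\begin{proof}
Suppose not. Then $S(X')$ is not contained in a line, and $h=h_{X'}\geq c$ for some $c>0$ by \eqref{supp}. Put $E_+=[\,\cdot\,,X']_q$, $E_-=[X',\,\cdot\,]_q$ and $Z=[X',W']\neq0$. By \eqref{first}, each $b=E_+^nZ$ satisfies $E_+E_-b=-b_4b$.

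For $b\neq0$ and generic $\theta$ let $\Delta(b)=\det(m_{X'},m_b)$. By \eqref{lt}, if $\Delta(b)\neq\mp1$, then $E_\pm b$ is nonzero and has exponent $m_b+m_{X'}$, hence the same $\Delta$. Since $E_+E_-b=-b_4b$, it follows that $\Delta(b)\in\{1,-1\}$ for every nonzero $b=E_+^nZ$.

We claim that $\Delta(b)$ is independent of $\theta$ for one of these $b$. If some $E_+^nZ$ vanishes, the last nonzero one has $\Delta=-1$ for all generic $\theta$. Otherwise take $b=E_+^nZ$ with $nc>\max h_Z$. If $\Delta(b)=-1$ for some $\theta$, then $E_-^nb=(-b_4)^nZ$ is nonzero and $h_Z(\theta)=h_b(\theta)+nh(\theta)\ge nc$. This is impossible, so $\Delta(b)=1$ for all generic $\theta$.

For this $b$ we have, outside finitely many points,
\[
\frac{d}{d\theta}\Big(\frac{h_b}{h}\Big)=\frac{\det(m_{X'},m_b)}{h^2}=\frac{\Delta(b)}{h^2}.
\]
The continuous function $h_b/h$ is therefore strictly monotone on $[-\pi/2,\pi/2]$. But it has equal values at the two ends, a contradiction.
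\end{proof}

\begin{proof}[Proof of Proposition \ref{rigid}]
We may assume $e_1=b_1=b_2=0$. The images $X',W'$ of the generators then satisfy \eqref{first}. By Lemma \ref{line}, $X'=f(X)$ for a standard pair $(X,Y)$ and a polynomial $f$ of degree $k\ge1$. Realize this pair as $(x,\cW_P)$. Some $T^n$ with $n>0$ occurs in $W'$, and for each such $n$ relation \eqref{first} gives
\[
f(x(z))^2-\beta f(x(z))f(x(q^{2n}z))+f(x(q^{2n}z))^2=b_4 .
\]
The coefficient of $z^{2k}$ yields $(q^{2nk}-q^2)(q^{2nk}-q^{-2})=0$, so $n=k=1$. The remaining coefficients give $f(x)=\alpha x$ and $b_4=-\delta^2\alpha^2\neq0$. The HAW algebra is thus nondegenerate. After rescaling its first generator, its relations are \eqref{R1}--\eqref{R2} and $X'=x$.

Since $W'$ has length one, $W'=\cW_{\vphi P}+f_0(x)$ with $\vphi\neq0$ and $f_0$ a polynomial. Both $W'$ and $\cW_{\vphi P}$ satisfy a relation \eqref{R1}. Hence $(x^2-\kappa^2)f_0$ has degree at most one, and $f_0=0$. By Lemma \ref{real}, $\vphi P$ is then a symbol of $H_\omega$ for some $\omega$, and
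\[
\deg g=1+\operatorname{width}\vphi .
\]
As $\deg g\le3$, we have $\vphi=y^j(c_1y+c_0+c_{-1}y^{-1})$ for some $j$. Replacing $Y$ by $Y_j$ brings $W'$ to the form \eqref{AHO}.

Proposition \ref{basis} gives the kernel. It also shows that the coefficients of $T^n$ of the elements of length at most $n$ in $\cA_{\vphi P}$ have codimension $n\operatorname{width}\vphi$ among those of $\cA_P$. So $\Phi$ is onto exactly when $\vphi$ is a monomial.
\end{proof}

\subsection{The image and fixed points}
We keep the notation $A=\cA_P$, and write $B=\cA_{\vphi P}$ for the image of $\Phi$. Let $\vartheta$ be the automorphism of $\cD$ that fixes functions and is induced by $T\mapsto\vphi(qz)\,\vphi(q^{-1}z^{-1})^{-1}\,T$.

\begin{pr}\label{fixed}
(i) The only automorphism of $A$ that fixes $B$ pointwise is the identity. In particular, if $\deg g\geq2$, then $B$ is not the fixed subalgebra of any set of automorphisms of $A$.

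(ii) Suppose that $\nu\nu'\notin q^{2\Z}$ for all roots $\nu,\nu'\in\C^\times$ of $\vphi$, equal or not. Then $B=A\cap\vartheta(A)$.
\end{pr}

\begin{proof}
(i) Let $\sigma$ fix $B$ pointwise, and let $b\in A$. By \eqref{frac}, $f(x)b\in B$ for some $f\neq0$. Then $f(x)(\sigma(b)-b)=0$, so $\sigma(b)=b$.

(ii) The map $\vartheta$ sends $\cW_{\vphi(1/y)P}\in A$ to $\cW_{\vphi P}$, whence $B\subset A\cap\vartheta(A)$. Let $b\in A\cap\vartheta(A)$ have length $n\geq1$ and top coefficient $\psi a_P^{(n)}$. Then
\[
\psi(z)\prod_{k=0}^{n-1}\vphi(q^{-2k-1}z^{-1})=\psi'(z)\prod_{k=0}^{n-1}\vphi(q^{2k+1}z)
\]
for some Laurent polynomial $\psi'$. The two products are coprime by hypothesis, so the second one divides $\psi$. Hence $b$ has the same top coefficient as an element of $B$ of length $n$, and we conclude by induction on $n$.
\end{proof}

Part (i) gives a negative answer to the question of \cite{BTVZ}, for every choice of the homomorphism. Part (ii) shows that for generic $\vphi$ the image is cut out by an automorphism of the larger algebra $\cD$.

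\section{Irreducible representations and the algebraic Heun operator}

In this section no AW algebra is given, and the operator $Y$ is produced from a representation of the HAW algebra alone.

\begin{pr}\label{irreps}
Let $V$ be an irreducible module of a nondegenerate HAW algebra. There are a vector space $V'\supset V$ and operators $X,Y$ on $V'$ satisfying AW relations, such that the HAW generators act on $V$ as the restrictions of $X$ and of an algebraic Heun operator \eqref{AHO}. If the first generator has an eigenvector in $V$, in particular if $\dim V<\infty$, one can take $V'=V$.
\end{pr}

For $\deg g\le1$ this is trivial, with $Y=W$. From now on $g$ is nonconstant of degree at most three, and all symbols have exponents in $[-3,3]$. Since $H$ has countable dimension, $\Omega$ acts on an irreducible module as a scalar $\omega$, by Dixmier's version of Schur's lemma. For $\mu\in\C^\times$ we write
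\[
y_k=\mu q^{2k},\qquad x_k=x(\mu q^{2k+1}),\qquad p_n(x)=\prod_{k=0}^{n-1}(x-x_k).
\]

\begin{pr}\label{finite}
Let $n\geq1$, and let $Q=(\mu y-1)(y-y_n)Q_2(y)$ be a symbol of $H_\omega$, with $Q_2$ a Laurent polynomial. Then $x$ and $\cW_Q$ act on $\C[x]/(p_n)$. This module is irreducible if and only if
\begin{equation}\label{crit}
Q_2(y_k)\,Q_2(1/y_k)\neq0\qquad(0<k<n).
\end{equation}
Every irreducible $H_\omega$-module of dimension $n$ is isomorphic to one of these.
\end{pr}

Both proofs are given after some preparation.

\subsection{Ladder operators}
Define
\[
\Gamma(\mu)=\frac{\eps\,(u_1x(q\mu)+\kappa u_0)}{s(\mu)},\qquad \Lambda(\mu)=(X-x(q^3\mu))\,W-\Gamma(\mu).
\]
If $\Pi(\pm2)=0$, then $u_0\pm u_1=0$. In that case $\Gamma(\mu)$ and $\Pi(x(\mu))/s(\mu)^2$ are regular at $\mu=\pm1$, and we use their limiting values there.

\begin{lemma}\label{ladder}
Assume that $\mu^2\neq1$ or $\Pi(x(\mu))=0$. If $Xv=x_0v$ in an $H_\omega$-module, then
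\[
X\Lambda(\mu)v=x_{-1}\Lambda(\mu)v,\qquad \Lambda(1/\mu)\Lambda(\mu)v=-\delta^2\,\frac{\Pi(x(\mu))}{s(\mu)^2}\,v .
\]
\end{lemma}

\begin{proof}
Each identity says that a certain element of $H_\omega$, depending rationally on $\mu$, lies in $H_\omega(X-x_0)$. By Proposition \ref{basis}(ii), this means that finitely many rational functions of $\mu$ vanish. We may therefore exclude any countable set of values of $\mu$.

For a symbol $Q$, the algebra $\cA_Q$ then acts on functions on the grid $z\in\mu q^{2\Z+1}$. Let $\mathbf 1_z$ be the indicator function of the point $z$. The values of $W^{n-1}W[\vphi]\mathbf 1_{q\mu}$ at $z=\mu q^{1\mp2n}$ are nonzero multiples of $\vphi(\mu)$ and $\vphi(q^{-2}\mu^{-1})$. So the basis in Proposition \ref{basis}(ii) sends $\mathbf 1_{q\mu}$ to independent functions, and the annihilator of $\mathbf 1_{q\mu}$ is exactly $H_\omega(X-x_0)$. It thus suffices to take $v=\mathbf 1_{q\mu}$. Since $\Gamma(\mu)=(x_0-x_1)d_0(q\mu)$, we get
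\[
\Lambda(\mu)\mathbf 1_{q\mu}=-\delta\,s(q\mu)\,a_Q(\mu/q)\,\mathbf 1_{\mu/q},\qquad
\Lambda(1/\mu)\mathbf 1_{\mu/q}=\delta\,s(\mu/q)\,a_Q(q^{-1}\mu^{-1})\,\mathbf 1_{q\mu},
\]
and both identities follow.
\end{proof}

A nonzero vector $v$ is a \emph{boundary vector} of weight $\mu$ and type $\gamma$ if
\[
Xv=x_0v,\qquad (X-x_1)Wv=\gamma v .
\]
For such a vector $F_1v\subset\C v+\C Wv$. Hence $H_\omega v=\C[W]v$ by \eqref{span}.

\begin{lemma}\label{walk}
Let $x(z_0)$ be an eigenvalue of $X$ on an $H_\omega$-module $V$. If $\Pi(x(z_0q^{2k+1}))=0$ for some $k\in\Z$, then $V$ contains a boundary vector. Otherwise $V$ is infinite dimensional.
\end{lemma}

\begin{proof}
If $x(q\mu)$ is an eigenvalue and $\Pi(x(\mu))\neq0$, then $x(\mu/q)$ is also an eigenvalue. This follows from Lemma \ref{ladder} when $\mu^2\ne1$, and is trivial when $\mu^2=1$. Iterating gives the second assertion.

In the first case, iterate from $z_0$ or from $1/z_0$ up to the first root of $\Pi$. We obtain $\mu$ and $v\ne0$ with $\Pi(x(\mu))=0$ and $Xv=x(q\mu)v$. Let $\mu^2\neq1$. If $\Lambda(\mu)v=0$, then $v$ is a boundary vector. If not, $\Lambda(\mu)v$ is a boundary vector of weight $1/\mu$. Let now $\mu^2=1$. Then $\Lambda(\mu)$ preserves the eigenspace of $x(q\mu)$, and its square is a scalar there. So it has an eigenvector in this space, which is a boundary vector.
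\end{proof}

\subsection{Modules generated by a boundary vector}
Let $Q=(\mu y-1)Q_1(y)$ have exponents in $[-3,3]$, with $Q_1$ a Laurent polynomial. Then
\begin{equation}\label{tri}
xp_k=p_{k+1}+x_kp_k,\qquad \cW_Qp_k=r''_kp_{k+1}+r'_kp_k+r_kp_{k-1},\qquad r_k=\mu(q^{2k}-1)Q_1(y_k),
\end{equation}
for some scalars $r'_k,r''_k$; compare \cite[Section 4.2]{BTVZ}. To prove this we may take $\mu$ generic, since the coefficients of $\cW_Qp_k$ in the basis $p_j$ are polynomial in $\mu^{\pm1}$ and $Q_1$. The coefficient of $T^{-1}$ vanishes at $z=q\mu$. Hence $\cW_Qp_k$, which has degree at most $k+1$, vanishes at $x_0,\dots,x_{k-2}$. Evaluation at $x_{k-1}$ gives $r_k=a_Q(\mu q^{2k-1})p_k(x_k)/p_{k-1}(x_{k-1})$. The stated value follows from $x_k-x_j=s(q^{k-j})s(\mu q^{k+j+1})$.

Reversal of words preserves \eqref{R1}--\eqref{R2} and exchanges $W_1$ with $W_{-1}$, so it fixes $\Omega$. The dual of an $H_\omega$-module is therefore an $H_\omega$-module under the transposed operators. Let $N(\mu,Q)\subset\C[x]^*$ be the span of the functionals $\lambda_k$ dual to the $p_k$. It is a submodule by \eqref{tri}. On the vectors $v_k=r_1\cdots r_k\lambda_k$ the action reads
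\begin{equation}\label{M}
Xv_k=x_kv_k+r_kv_{k-1},\qquad Wv_k=v_{k+1}+r'_kv_k+r''_{k-1}r_kv_{k-1}.
\end{equation}
Let $M(\mu,Q)$ be the space with basis $v_0,v_1,\dots$ and the action \eqref{M}. It is a module for the algebra $H_\omega$ with symbol $Q$ when all $r_k$, $k\ge1$, are nonzero. The relations depend polynomially on $Q_1$, so it is a module for every $Q_1$. Moreover $v_k\mapsto r_1\cdots r_k\lambda_k$ is a homomorphism $M(\mu,Q)\to N(\mu,Q)$.

If $Xv=x_0v$, relation \eqref{R1} gives $(X-x_{-1})(X-x_1)Wv=\rho(u_1x_0+\kappa u_0)v$. The type of a boundary vector thus satisfies
\begin{equation}\label{type}
s(\mu)\,\gamma=\eps\,(u_1x_0+\kappa u_0).
\end{equation}
The vector $v_0$ is a boundary vector. By \eqref{type} for $\mu^2\ne1$, and by continuity for $\mu^2=1$, its type is
\begin{equation}\label{gam}
\gamma(\mu,Q)=\tfrac{\eps}{2}\big[(q\mu+q^{-1})Q_1(1)+(q\mu-q^{-1})Q_1(-1)\big].
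\end{equation}
The universal $H_\omega$-module generated by a boundary vector $v$ of this weight and type is spanned by the $W^kv$. The $W^kv_0$ are independent, so this universal module is $M(\mu,Q)$.

\begin{lemma}\label{verma}
An $H_\omega$-module generated by a boundary vector of weight $\mu$ is a quotient of $M(\mu,Q)$ for some symbol $Q$ with $Q(1/\mu)=0$.
\end{lemma}

\begin{proof}
We must find $Q$ such that the type $\gamma$ equals $\gamma(\mu,Q)$. Let $\mu^2\neq1$. Then $\gamma=\Gamma(\mu)$ by \eqref{type}, so $\Lambda(\mu)$ kills the vector, and $\Pi(x(\mu))=0$ by Lemma \ref{ladder}. After two flips if necessary, a symbol vanishes at $1/\mu$. It has $\gamma(\mu,Q)=\Gamma(\mu)$.

Let $\mu^2=1$. Then \eqref{type} gives $u_0+\mu u_1=0$, so every symbol vanishes at $\mu$. Lemma \ref{ladder} gives
\[
(\gamma-\Gamma(\mu))^2=\delta^2Q_1(\mu)^2/4 ,
\]
and $\gamma(\mu,Q)$ solves the same equation. If $Q_1(\mu)=0$ we are done. Otherwise flip one factor of $Q_1$, and also change the overall sign if $\mu=1$. This gives another symbol, with $Q_1(\mu)$ reversed and $Q_1(-\mu)$ unchanged. By \eqref{gam} it provides the other root of the equation.
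\end{proof}

One more observation is needed. Suppose that $N(\mu,Q)$ contains a boundary vector of weight $y_k$. As an eigenvector of $X$, it is a multiple of the evaluation at $x_k$. Testing the second boundary condition on the polynomial $x-x_k$ gives
\begin{equation}\label{test}
0=\big(\cW_Q[(x-x_k)(x-x_{k+1})]\big)(x_k)=\eps\delta\,Q(1/y_k).
\end{equation}
The last equality is read off from \eqref{WQ} for generic $\mu$, and holds for all $\mu$ by continuity.

\subsection{Finite dimensional representations}
\begin{proof}[Proof of Proposition \ref{finite}]
Since $r_n=0$, the ideal $(p_n)$ is invariant by \eqref{tri}. The substitution $\mu\to1/y_n$ reverses the list $x_0,\dots,x_{n-1}$, sends $y_k$ to $1/y_{n-k}$, and changes $Q_2$ only by a constant factor. It describes the same module.

If $Q_2(y_k)=0$ with $0<k<n$, then $r_k=0$ and $(p_k)$ gives a proper nonzero submodule. The case $Q_2(1/y_k)=0$ follows by reversal.

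Conversely, assume \eqref{crit}, so that $r_1,\dots,r_{n-1}\neq0$. Suppose that the dual module, spanned by $\lambda_0,\dots,\lambda_{n-1}$, has a submodule of codimension $k$ with $0<k<n$. The operator $W$ raises the highest index of a vector by one as long as this index is less than $n-1$. So the least highest index in the submodule is $k$, and a vector that attains it is unique up to scale. It is therefore a boundary vector of weight $y_k$. By \eqref{test} and \eqref{crit}, $1/y_k=y_n$, that is, $\mu^2q^{2n+2k}=1$. Reversal gives $\mu^{-2}q^{-2n+2k}=1$. Hence $q^{4k}=1$, a contradiction.

Now let $V$ be irreducible of dimension $n$. By Lemma \ref{walk} it has boundary vectors, and their weights form a finite set. Choose a weight $\mu$ such that no $y_k$ with $k\geq1$ is a weight. By Lemma \ref{verma}, $V$ is a quotient of some $M(\mu,Q)$. If $r_k=0$ with $k\ge1$, then $v_k$ is a boundary vector of weight $y_k$. It must then map to zero in $V$, which forces $n\le k$. In particular $r_1,\dots,r_{n-1}\neq0$.

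Suppose that $r_n\neq0$. The kernel of $M(\mu,Q)\to V$ is $\C[W]v$, where $v$ is $v_n$ plus lower terms, and it meets the span of $v_0,\dots,v_n$ in $\C v$. So $v$ is a boundary vector of weight $y_n$, and its image in $N(\mu,Q)$ is nonzero. By \eqref{test}, $Q(1/y_n)=0$, whence $Q_1(1/y_n)=0$. Flip the corresponding factor of $Q_1$ together with one other factor of $Q_1$. The result is a symbol with the same $\gamma(\mu,Q)$ and with $r_n=0$.

We may therefore assume $r_n=0$ from the start. Then $V$ is the quotient of $M(\mu,Q)$ by the span of the $v_k$ with $k\geq n$. As $r_1,\dots,r_{n-1}\neq0$, this is the dual of $\C[x]/(p_n)$. Applying the result to the dual of $V$ finishes the proof.
\end{proof}

\subsection{Construction of the Askey-Wilson operator}
\begin{proof}[Proof of Proposition \ref{irreps}]
It is enough to find a factorization \eqref{fact} such that $V$ is an $\cA_Q$-submodule of an $\cA_P$-module $V'$. We then take $X=x$ and $Y=\cW_P$. There are four cases.

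(a) \emph{$V$ is finite dimensional.} By Proposition \ref{finite}, $V=\C[x]/(p_n)$. Choose $P$ divisible by $(\mu y-1)(y-y_n)$. By \eqref{tri} for $P$, the operator $\cW_P$ acts on $V$.

(b) \emph{$V$ is infinite dimensional and has a boundary vector.} A nonzero submodule of $M(\mu,Q)=\C[W]v_0$ has finite codimension. So $V=M(\mu,Q)$ by Lemma \ref{verma}. Irreducibility forces $r_k\neq0$ for all $k\ge1$, and then $V\cong N(\mu,Q)$. Choose $P$ divisible by $\mu y-1$. The spaces $N(\mu,P)$ and $N(\mu,Q)$ coincide, so the transposes of $x$ and $\cW_P$ act on $V$. Transposition preserves the AW relations and the form \eqref{AHO}, with $\tau_1$ and $\tau_2$ exchanged. This gives the assertion directly.

(c) \emph{$X$ has an eigenvalue $x(z_0)$, and $V$ has no boundary vector.} Take any factorization \eqref{fact}. By Lemma \ref{walk}, $\vphi$ has no root in $z_0^{\pm1}q^{2\Z+1}$. Put $U_Q=\cA_Q/\cA_Q(x-x(z_0))$ and define $U_P$ likewise. Then $V$ is a quotient of $U_Q$.

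Filter both modules by length. By Proposition \ref{basis}, the graded piece of degree zero of each is $\C$, and that of degree $n\geq1$ is
\[
\C[z^{\pm1}]\big/\big(x(q^{2n}z)-x(z_0)\big).
\]
On it the natural map $U_Q\to U_P$ is multiplication by $\prod_{k=0}^{n-1}\vphi(q^{2k+1}z)$, which is invertible. Hence $U_Q\cong U_P$.

The graded pieces also show that each $v\in U_P$ is killed by some $f(X)\ne0$ whose roots lie in $x(z_0q^{2\Z})$. Then $\vphi$ and $f(x(qy))$ are coprime, say $1=\psi\vphi+\chi f(x(qy))$. By \eqref{bimod},
\[
Y-Y[\psi\vphi]-Y[\chi]f(X)\in\C[X].
\]
Since $Y[\psi\vphi]=\cW_{\psi Q}\in\cA_Q$, we get $Yv\in\cA_Qv$. Every $\cA_Q$-submodule of $U_P$ is thus invariant under $Y$, and $Y$ acts on $V$.

(d) \emph{$X$ has no eigenvalue.} Then $V$ has no $\C[X]$-torsion. Take any factorization \eqref{fact}. By \eqref{frac}, $\cD$ is the left ring of fractions of $\cA_Q$ with respect to the nonzero polynomials in $x$. The kernel of $V\to V'=\cD\otimes_{\cA_Q}V$ is the torsion submodule, which is zero. The algebra $\cA_P\subset\cD$ acts on $V'$.
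\end{proof}

\section{Conclusion}

Under the inequalities \eqref{nondeg}, the algebraic Heun operator accounts for all noncommuting solutions of the HAW relations in a reduced AW algebra, and for all irreducible representations of the HAW algebra. In both settings the passage from $W$ to $Y$ is the factorization $Q=\vphi P$ of a symbol. The HAW algebra with its central element fixed is thereby a subalgebra of a reduced AW algebra. When this subalgebra is proper, it is not a subalgebra of fixed points.

Some cases remain untreated. We have not classified the homomorphisms or the representations when \eqref{nondeg} fails, and the appendix shows that the statements must change there. Roots of unity are excluded throughout. For irreducible modules on which $X$ has no eigenvector, we have not determined when $V'=V$ is possible.

\appendix
\section{The degenerate cases}

We give two examples that show the role of \eqref{nondeg}.

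\emph{Proposition \ref{rigid} fails without regularity.} Let $P$ and $\vphi$ have width three. By Proposition \ref{basis}, $\cA_P$ is a nonregular AW algebra with fixed Casimir element. The pair $x,\cW_{\vphi P}$ lies in it and satisfies HAW relations. Suppose that $x,Y$ generate $\cA_P$ and satisfy AW relations. The first relation forces $Y$ to have length one, so $Y=\cW_{\psi P}+f(x)$. Since $\cA_{\psi P}=\cA_P$, the factor $\psi$ is a monomial. The coefficient of $T$ in an operator \eqref{AHO} is then zero or $a_{Q}$ with $Q$ of width at most five, whereas $\vphi P$ has width six.

\emph{Proposition \ref{irreps} fails without nondegeneracy.} On a space $V$ with basis $v_k$, $k\in\Z$, put
\[
Xv_k=zv_k,\qquad Wv_k=v_{k+1}+z^{-1}v_k+z^2v_{k-1},\qquad z=q^{2k}.
\]
This is an irreducible HAW module with $b_3=-\rho$, $e_2=(1-q^4)(q^4-q^{-4})$ and all other constants zero. Suppose that an operator $Y$ on $V$ satisfies AW relations with $X$ and that \eqref{AHO} holds. Then $Y_{k+1,k}\neq0$ for all $k$. The first AW relation gives $a_2=a_4=0$, and shows that $Y$ is tridiagonal with diagonal entries $d(z)=-(a_1+a_3z^{-1}+a_5z^{-2})/\rho$. By \eqref{AHO},
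\[
\pi(z):=Y_{k+1,k}Y_{k,k+1}=\frac{q^4z^2}{(\tau_4+(q^2\tau_1+\tau_2)z)(\tau_4+(\tau_1+q^2\tau_2)z)} .
\]
The diagonal of the second AW relation is the identity of rational functions
\[
z\big[(1-q^4)\pi(z)+(1-q^{-4})\pi(z/q^2)-\rho\,d(z)^2\big]=(2a_1z+a_3)d(z)+a_6z+a_7 .
\]
The function $\pi$ is regular at $0$, so the term in $z^{-3}$ gives $a_5=0$. The diagonal entry $z^{-1}$ of $W$ then requires $\tau_4\neq0$. Next, $\pi$ has no pole in $\C^\times$, because an extreme pole on an orbit of $q^{2\Z}$ could not cancel. So $\pi$ is a nonzero multiple of $z^2$. This leaves a term in $z^3$ on the left side only, a contradiction.

\end{document}
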